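\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{clai}[theo]{Claim}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Ancient flows with low area or integrable decay]{Ancient flows with low area or integrable decay: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
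We give short, independent proofs of two theorems of Choi and Mantoulidis. The first says that ancient mean curvature flows in $\Sph^n$ with low area are steady or shrinking equatorial spheres. We deduce it from the maximum principle and linear algebra, with no compactness or regularity theory, and obtain an explicit area gap that does not depend on the codimension. The second says that ancient gradient flows of an elliptic functional which decay integrably to a critical point lie on its unstable manifold. We deduce it from one linear estimate, and remove a smallness hypothesis.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

\subsection{Mean curvature flow}

A smooth family of closed $m$-dimensional submanifolds $\Sigma_t$ of the unit sphere $\Sph^n \subset \RR^{n+1}$, $1 \leq m \leq n$, is a mean curvature flow if its velocity is its mean curvature vector $\mathbf{H}$. We consider flows that are ancient, i.e., defined for all $t \leq 0$. The basic examples are
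\begin{equation} \label{eq:model}
	\Sigma_t = \Sph^n \cap (E + e^{mt} v),
\end{equation}
where $E \subset \RR^{n+1}$ is a linear subspace of dimension $m+1$ and $v \in E^\perp \cong \RR^{n-m}$ has $|v| < 1$. For $v = 0$ this is a steady equator. For $v \neq 0$ it is a family of spheres of latitude, shrinking away from that equator in the normal direction $v$.

These examples have been characterized in several ways:
\begin{itemize}
	\item In codimension one, Huisken--Sinestrari \cite{HS}, Bryan--Louie \cite{BL}, and Bryan--Ivaki--Scheuer \cite{BIS} did so under \emph{convexity} or \emph{curvature pinching} assumptions.
	\item In higher codimension, Lynch--Nguyen \cite{LN} and Lei--Xu--Zhao \cite{LXZ} did so under \emph{curvature pinching} assumptions.
	\item In all dimensions and codimensions, Choi--Mantoulidis \cite[Theorem 1.1]{CM} did so assuming only that the \emph{area} tends, as $t \to -\infty$, to a limit below $(1+\delta) \Area(\Sph^m)$, for some $\delta = \delta(n) > 0$.
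\end{itemize}

Our main purpose is to give an elementary proof of the last result. Write
\begin{equation} \label{eq:trace}
	Z_m(\tau) := \operatorname{tr} e^{\tau \Delta_{\Sph^m}} = 1 + (m+1) e^{-m\tau} + O(e^{-2(m+1)\tau}), \quad \tau \to \infty,
\end{equation}
for the heat trace of $\Sph^m$, and define $\delta_m$ by
\begin{equation} \label{eq:delta}
	1 + \delta_m := \sup_{\tau > 0} \frac{1 + (m+2) e^{-m\tau}}{Z_m(\tau)}.
\end{equation}
Taking $\tau$ large in \eqref{eq:trace} shows that $\delta_m > 0$.

\begin{theo} \label{theo:low.area}
	Let $(\Sigma_t)_{t \leq 0}$ be a mean curvature flow of closed, embedded, $m$-dimensional submanifolds of $\Sph^n$. If
	\begin{equation} \label{eq:low.area}
		\lim_{t \to -\infty} \Area(\Sigma_t) < (1 + \delta_m) \Area(\Sph^m),
	\end{equation}
	then $(\Sigma_t)_{t \leq 0}$ is one of the flows \eqref{eq:model}.
\end{theo}

\begin{rema}
	This gives \cite[Theorem 1.1]{CM} with $\delta(n) = \min_{m \leq n} \delta_m$. The gap is now explicit and independent of the codimension. For instance, the choices $e^{-\tau} = \tfrac25$ and $e^{-2\tau} = \tfrac14$ give $\delta_1 > 0.18$ and $\delta_2 > 0.09$, respectively.
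\end{rema}

Theorem \ref{theo:low.area} follows at once from an inequality between area and codimension, which requires no smallness:

\begin{theo} \label{theo:codimension}
	Let $(\Sigma_t)_{t \leq 0}$ be a mean curvature flow of closed, immersed, $m$-dimensional submanifolds of $\Sph^n$, with
	\[ \Theta := \lim_{t \to -\infty} \frac{\Area(\Sigma_t)}{\Area(\Sph^m)} < \infty. \]
	There are a linear subspace $E \subset \RR^{n+1}$ and a vector $v \in E^\perp$ such that $\Sigma_t \subset E + e^{mt} v$ for all $t \leq 0$, and such that $N := \dim E$ satisfies
	\begin{equation} \label{eq:codimension}
		1 + N e^{-m\tau} \leq \Theta \, Z_m(\tau) \quad \text{for all } \tau > 0.
	\end{equation}
\end{theo}

For steady flows, i.e., minimal submanifolds, \eqref{eq:codimension} is due to Cheng--Li--Yau \cite{CLY}. See Wang--Xie \cite{WX} for a recent account and refinements of that case.

\subsection{General theory} \label{subsec:general}

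In \cite{CM}, the low area theorem is an application of a general uniqueness theorem for gradient flows. Our proof does not use that theorem, but it too has a short proof.

Let $V$ be a Euclidean vector bundle, with a metric connection, over a closed Riemannian manifold $(\Sigma, g)$. For sections $f$ of $V$, let
\[ \cA(f) := \int_\Sigma A(x, f, \nabla f) \, d\mu_g, \]
where $A(x, z, q)$ is smooth and satisfies, for some $c_0 > 0$, the Legendre--Hadamard condition
\begin{equation} \label{eq:LH}
	\nabla_q^2 A(x, 0, 0)(\xi \otimes e, \xi \otimes e) \geq c_0 |\xi|^2 |e|^2, \quad \xi \in T_x \Sigma, \; e \in V_x.
\end{equation}
Assume that $0$ is a critical point of $\cA$, of Morse index $I$. It may be degenerate. The negative gradient flow of $\cA$ is
\begin{equation} \label{eq:flow}
	\partial_t u = \cH(u) := \divg_g \big[ \nabla_q A(x, u, \nabla u) \big] - \nabla_z A(x, u, \nabla u).
\end{equation}
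It has a family of exponentially decaying ancient solutions $\sS(\bm{a})$, indexed by small $\bm{a} \in \RR^I$, whose construction we include as Theorem \ref{theo:existence}. Write $\RR_- := (-\infty, 0]$.

\begin{theo} \label{theo:characterization}
	Let $\theta \in (0,1)$, and let $u$ be a smooth solution of \eqref{eq:flow} on $\Sigma \times \RR_-$ with
	\[ \Vert u \Vert_{C^{1,\theta}_P(\Sigma \times \RR_-)} < \infty, \qquad \Vert u \Vert_{L^1(\Sigma \times \RR_-)} < \infty. \]
	Then, for every sufficiently large integer $\tau$, the translate $u(\cdot, \cdot - \tau)$ equals $\sS(\bm{a}_\tau)$ on $\Sigma \times \RR_-$ for some $\bm{a}_\tau \in \RR^I$, and $\bm{a}_\tau \to \bm{0}$ as $\tau \to \infty$.
\end{theo}

This is \cite[Theorems 1.10, 4.1]{CM}, without the assumption made there that $u$ is small in $C^1$.

\subsection*{Outline of paper and some motivation}

Section \ref{sec:notation} fixes notation for the general theory, Section \ref{sec:existence} constructs $\sS$, and Section \ref{sec:uniqueness} proves Theorem \ref{theo:characterization}. The linear theory they use is stated in Appendix \ref{sec:schauder}. Section \ref{sec:mcf} proves Theorems \ref{theo:low.area} and \ref{theo:codimension}, and can be read on its own. We do not revisit the results of \cite{CM} on integrable critical points or on Clifford tori.

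The proof of the low area theorem in \cite{CM} has three stages. The theorems of Brakke, Allard, and White show that the flow subconverges smoothly to equators. The \L{}ojasiewicz--Simon inequality and the integrability of equators give a unique limit and an exponential rate. The general uniqueness theorem then identifies the flow. For $m \geq 2$ one could replace the last two stages by the pinching theorem of \cite{LXZ}, but the first would remain.

We use none of the three stages, and never estimate the curvature or take a limit of submanifolds. Instead we observe that the heat kernel of $\Sph^m$ gives a supersolution of the heat equation along every $m$-dimensional mean curvature flow in $\Sph^n$. This limits the number of independent ancient caloric functions that can be formed from the coordinates. The argument borrows from several sources:
\begin{itemize}
	\item The comparison with the heat kernel of $\Sph^m$, and the passage from a trace inequality to an area gap, are those of Cheng--Li--Yau \cite{CLY} for minimal submanifolds.
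	\item Bernstein \cite{Bernstein} and Zhang \cite{Zhang} used a lower dimensional heat kernel for mean curvature flow in hyperbolic space. There it is a backward weight in a monotonicity formula, which calls for logarithmic convexity. Here it is a forward barrier, and convexity is enough.
	\item Bounding codimension by counting ancient caloric functions is due to Calle \cite{Calle} and Colding--Minicozzi \cite{CM20}; see also Stryker--Sun \cite{SS}. The sharp bounds in \cite{CM20, SS} assume that the backward limit is known. Our determinant argument is a version of \cite[Lemma 3.9]{CM20}, and goes back to work of Colding--Minicozzi \cite{CM97} and Li \cite{Li} on harmonic functions.
\end{itemize}

The proof of the uniqueness theorem in \cite{CM} combines a Caccioppoli inequality with repeated use of an ODE lemma of Merle--Zaag \cite{MZ}, in order to find the dominant eigenmode and its exact decay rate. The recent free boundary version of Bourni--Franz \cite{BF} also goes through that lemma. We need no decay rate. We subtract the candidate $\sS(\bm{a})$ from $u$, and note that the quadratic error is then an integrable factor times the difference. An integrable forcing term has a bounded response, even in the neutral modes, and this closes the estimate. The last principle is classical for ODEs with an ordinary dichotomy; see Coppel \cite{Coppel}.

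\section{Background and notation} \label{sec:notation}

Sections \ref{sec:notation}--\ref{sec:uniqueness} take place in the setting of Section \ref{subsec:general}. The symbol $\lesssim$ hides constants that depend only on $\cA$, $\Sigma$, $g$, $V$, $\theta$, and the rate $\gamma$ fixed below.

\subsection{Functional spaces}

Let $[\,\cdot\,]_\theta$ be the $\theta$-H\"older seminorm for the parabolic distance $d_\Sigma(x,y) + |t-s|^{1/2}$. As in \cite{CM},
\[ \Vert u \Vert_{C^{k,\theta}_P} := \sum_{i + 2\ell \leq k} \sup |\nabla^i \partial_t^\ell u| + \sum_{i + 2\ell = k} [\nabla^i \partial_t^\ell u]_\theta. \]
For integers $j \geq 0$ we abbreviate
\[ Q_j := \Sigma \times [-j-1, -j], \qquad \Vert u \Vert_j := \Vert u \Vert_{C^{2,\theta}_P(Q_j)}, \qquad |h|_j := \Vert h \Vert_{C^{0,\theta}_P(Q_j)}. \]
We write $u(t)$ for $u(\cdot, t)$, and $L^2$ for $L^2(\Sigma; V)$.

\subsection{The linearized flow}

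Expanding the divergence in \eqref{eq:flow} and using $\cH(0) = 0$, we can write
\begin{equation} \label{eq:quasilinear}
	\cH(u) = P(x, u, \nabla u) \cdot \nabla^2 u + b(x, u, \nabla u) \cdot \nabla u + c(x, u, \nabla u) \, u,
\end{equation}
with $P = \nabla_q^2 A$ and with smooth $b$, $c$. Let $L$ be the linearization of $\cH$ at $0$. It is strongly elliptic by \eqref{eq:LH}, and self-adjoint because $-L$ represents the second variation of $\cA$. So $L^2$ has an orthonormal basis of smooth sections $\varphi_i$ with $-L \varphi_i = \lambda_i \varphi_i$ and
\[ \lambda_1 \leq \ldots \leq \lambda_I < 0 \leq \lambda_{I+1} \leq \ldots. \]
Let $\Pi_-$ be the orthogonal projection onto the span of $\varphi_1, \ldots, \varphi_I$, and let $\Pi_+ := \operatorname{Id} - \Pi_-$. Thus $\Pi_+$ includes the kernel of $L$. Fix $\gamma \in (0, -\lambda_I)$, or any $\gamma > 0$ if $I = 0$. As operators on $L^2$,
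\begin{equation} \label{eq:dichotomy}
	\Vert e^{rL} \Pi_+ \Vert \leq 1, \qquad \Vert e^{-rL} \Pi_- \Vert \leq e^{-\gamma r}, \qquad r \geq 0.
\end{equation}
If $\partial_t w = Lw + h$, the Schauder estimate \eqref{eq:schauder.L1} gives
\begin{equation} \label{eq:schauder}
	\Vert w \Vert_j \lesssim |h|_j + |h|_{j+1} + \sup_{-j-2 \leq t \leq -j} \Vert w(t) \Vert_{L^2}.
\end{equation}
Finally, $\cE(u) := \cH(u) - Lu$ is a smooth function of $(x, u, \nabla u, \nabla^2 u)$ that vanishes to second order where $(u, \nabla u, \nabla^2 u) = 0$. Since $C^{0,\theta}_P$ is a Banach algebra,
\begin{equation} \label{eq:quadratic}
	|\cE(u) - \cE(v)|_j \lesssim (\Vert u \Vert_j + \Vert v \Vert_j) \Vert u - v \Vert_j \quad \text{whenever } \Vert u \Vert_j, \Vert v \Vert_j \leq 1.
\end{equation}

\section{Existence of ancient flows} \label{sec:existence}

This section is the usual Lyapunov--Perron construction; cf. \cite[Chapter 9]{Lunardi} and \cite[Theorem 3.3]{CM}. Let $X$ be the Banach space of sections over $\Sigma \times \RR_-$ with
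\[ \Vert u \Vert_X := \sup_{j \geq 0} e^{\gamma j} \Vert u \Vert_j < \infty. \]
For $\bm{a} \in \RR^I$ put $\iota_-(\bm{a}) := \sum_{i=1}^I a_i e^{-\lambda_i t} \varphi_i$. Then
\begin{equation} \label{eq:X}
	\Vert \iota_-(\bm{a}) \Vert_X \lesssim |\bm{a}|, \qquad \sum_{j \geq 0} \Vert u \Vert_j \lesssim \Vert u \Vert_X.
\end{equation}

\begin{theo} \label{theo:existence}
	For every sufficiently small $\bm{a} \in \RR^I$, there is a solution $\sS(\bm{a}) \in X$ of \eqref{eq:flow} with
	\begin{equation} \label{eq:existence}
		\Pi_- \big[ \sS(\bm{a})(0) \big] = \sum_{i=1}^I a_i \varphi_i, \qquad \Vert \sS(\bm{a}) - \iota_-(\bm{a}) \Vert_X \lesssim |\bm{a}|^2.
	\end{equation}
\end{theo}
\begin{proof}
	Suppose that $|h|_j \leq e^{-2\gamma j}$ for all $j$, and set
	\[ Gh(t) := \int_{-\infty}^t e^{(t-r)L} \Pi_+ h(r) \, dr - \int_t^0 e^{(t-r)L} \Pi_- h(r) \, dr. \]
	Then $\Pi_-[Gh(0)] = 0$ and, by \eqref{eq:dichotomy},
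	\[ \Vert Gh(t) \Vert_{L^2} \lesssim \int_{-\infty}^t e^{2\gamma r} \, dr + \int_t^0 e^{\gamma(t-r)} e^{2\gamma r} \, dr \lesssim e^{\gamma t}. \]
	For $s < t \leq 0$ we have $Gh(t) = e^{(t-s)L} Gh(s) + \int_s^t e^{(t-r)L} h(r) \, dr$. The first term is smooth and the second is $C^{2,\theta}_P$ (Appendix \ref{sec:schauder}), so $Gh$ is a classical solution of $\partial_t w = Lw + h$. Now \eqref{eq:schauder} gives $\Vert Gh \Vert_X \lesssim 1$.

	By linearity of $G$ and \eqref{eq:quadratic}, it follows that
	\[ \Vert G\cE(u) - G\cE(v) \Vert_X \leq C (\Vert u \Vert_X + \Vert v \Vert_X) \Vert u - v \Vert_X \]
	on the unit ball of $X$. If $\rho := 2 \Vert \iota_-(\bm{a}) \Vert_X \leq \min \{ 1, \tfrac{1}{4C} \}$, then $u \mapsto \iota_-(\bm{a}) + G\cE(u)$ is a contraction of the ball $\{ \Vert u \Vert_X \leq \rho \}$ into itself. Its fixed point solves \eqref{eq:flow} and satisfies \eqref{eq:existence}.
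\end{proof}

\section{Uniqueness} \label{sec:uniqueness}

Theorem \ref{theo:characterization} rests on the following lemma.

\begin{lemm} \label{lemm:uniqueness}
	There is an $\eps \in (0,1)$ with the following property. If $u$, $v$ solve \eqref{eq:flow} on $\Sigma \times \RR_-$ and
	\[ \sum_{j \geq 0} (\Vert u \Vert_j + \Vert v \Vert_j) \leq \eps, \qquad \Pi_- u(0) = \Pi_- v(0), \]
	then $u = v$.
\end{lemm}
\begin{proof}
	Let $w := u - v$ and $W := \sup_j \Vert w \Vert_j < \infty$. Then $\partial_t w = Lw + h$ with $h := \cE(u) - \cE(v)$, and \eqref{eq:quadratic} gives $\sum_j |h|_j \lesssim \eps W$. By Duhamel's formula and \eqref{eq:dichotomy}, for $s \leq t \leq 0$,
	\begin{align*}
		\Vert \Pi_+ w(t) \Vert_{L^2} & \leq \Vert \Pi_+ w(s) \Vert_{L^2} + \int_s^t \Vert h(r) \Vert_{L^2} \, dr, \\
		\Vert \Pi_- w(t) \Vert_{L^2} & \leq \Vert \Pi_- w(0) \Vert_{L^2} + \int_t^0 \Vert h(r) \Vert_{L^2} \, dr.
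	\end{align*}
	Here $\Pi_- w(0) = 0$, and $w(s) \to 0$ as $s \to -\infty$ because $\sum_j \Vert w \Vert_j < \infty$. Adding the two inequalities,
	\[ \sup_{t \leq 0} \Vert w(t) \Vert_{L^2} \leq \int_{-\infty}^0 \Vert h(r) \Vert_{L^2} \, dr \lesssim \eps W. \]
	Thus $W \lesssim \eps W$ by \eqref{eq:schauder}, and $W = 0$ if $\eps$ is small.
\end{proof}

\begin{rema}
	By Lemma \ref{lemm:uniqueness} and \eqref{eq:X}, the conditions \eqref{eq:existence}, with any given implicit constant, determine $\sS(\bm{a})$ for small $\bm{a}$. So, near $\bm{a} = \bm{0}$, our family is the one in \cite[Theorem 3.3]{CM}.
\end{rema}

\begin{proof}[Proof of Theorem \ref{theo:characterization}]
	We first improve the norm in which $u$ is integrable.

	\begin{clai} \label{clai:summable}
		$\sum_j \Vert u \Vert_j < \infty$.
	\end{clai}
	\begin{proof}[Proof of claim]
		Constants $C$ may depend on $u$ here. By assumption, $u$ is bounded and $\nabla u$ is bounded in $C^{0,\theta}_P$. We check that $u$ is also H\"older continuous in time. Given a unit vector $e \in V_x$ and a small $r > 0$, let $\zeta$ be the radially parallel extension of $e$, multiplied by a standard bump function of integral one supported in $B_r(x)$. The divergence form of \eqref{eq:flow} and the bounds on $u$, $\nabla u$ give
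		\[ \big| \tfrac{d}{dt} \langle u(t), \zeta \rangle_{L^2} \big| \leq C r^{-1}, \qquad \big| \langle u(t), \zeta \rangle_{L^2} - \langle u(x,t), e \rangle \big| \leq C r. \]
		Taking $r = |t-s|^{1/2}$, we get $|u(x,t) - u(x,s)| \leq C |t-s|^{1/2}$.

		So both $u$ and $\nabla u$ are bounded in $C^{0,\theta}_P(\Sigma \times \RR_-)$. Since $\Vert u \Vert_{L^1(Q_j)} \to 0$, the Arzel\`a--Ascoli theorem shows that $\sup_{Q_j} (|u| + |\nabla u|) \to 0$. By \eqref{eq:quasilinear}, $u$ therefore solves a homogeneous linear system whose coefficients are bounded in $C^{0,\theta}_P$, and which satisfies the Legendre--Hadamard condition with constant $c_0/2$ on $Q_j$ for all large $j$. For such $j$, \eqref{eq:schauder.L1} gives $\Vert u \Vert_j \leq C \Vert u \Vert_{L^1(Q_j \cup Q_{j+1})}$, which is summable.
	\end{proof}

	For an integer $\tau \geq 0$, let $u^{(\tau)} := u(\cdot, \cdot - \tau)$ and $\bm{a}_\tau := (\langle u(-\tau), \varphi_i \rangle_{L^2})_{i=1}^I$. By Claim \ref{clai:summable}, both $\sum_j \Vert u^{(\tau)} \Vert_j = \sum_{j \geq \tau} \Vert u \Vert_j$ and $\bm{a}_\tau$ tend to zero as $\tau \to \infty$. By \eqref{eq:X} and \eqref{eq:existence}, so does $\sum_j \Vert \sS(\bm{a}_\tau) \Vert_j$. For large $\tau$, Lemma \ref{lemm:uniqueness} gives $u^{(\tau)} = \sS(\bm{a}_\tau)$.
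\end{proof}

\begin{rema}
	The variational structure was used only for the self-adjointness of $L$ and the H\"older continuity of $u$ in time. The proof thus applies to any system of the form \eqref{eq:quasilinear} with strongly elliptic, self-adjoint linearization, provided $u$ and $\nabla u$ are bounded in $C^{0,\theta}_P$. This covers the mean curvature flow of uniformly $C^2$-small normal graphs over a closed minimal submanifold, to which \cite[Theorem 1.7]{CM} is reduced there by White's regularity theorem.
\end{rema}

\section{Mean curvature flow} \label{sec:mcf}

The heat kernel of $\Sph^m$ has the form $K(\langle x, y \rangle, \tau)$, where $K = K_m(w, \tau)$ is smooth and positive on $[-1,1] \times (0,\infty)$. Let primes denote derivatives in $w$. We need four classical facts:
\begin{gather}
	\partial_\tau K = (1 - w^2) K'' - m w K', \label{eq:K.pde} \\
	\Area(\Sph^m) \, K(1, \tau) = Z_m(\tau), \label{eq:K.trace} \\
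	\lim_{\tau \to 0} \tau^{m/2} K(\cos(r \sqrt{\tau}), \tau) = (4\pi)^{-m/2} e^{-r^2/4} \text{ locally uniformly in } r \geq 0, \label{eq:K.gaussian} \\
	K_m' = 2\pi e^{-m\tau} K_{m+2}. \label{eq:K.recurrence}
\end{gather}
The first three are the heat equation, the trace formula, and the leading short time asymptotics; see \cite[Chapter VI]{Chavel}. The fourth comes from differentiating the Gegenbauer expansion of $K_m$ term by term; see \cite[Section 2]{NSS} or \cite{YZ}. Applying it twice shows that $K'' > 0$.

Parametrize the flow by immersions $F(\cdot, t) : M \to \Sph^n \subset \RR^{n+1}$ with $\partial_t F = \mathbf{H}$, where $M$ is a nonempty closed $m$-manifold. Let $\nabla$, $\Delta$, $\mu_t$ refer to the induced metric at time $t$. The area $\mu_t(M)$ is nonincreasing. Since $\Delta F = \mathbf{H} - mF$,
\begin{equation} \label{eq:position}
	(\partial_t - \Delta) F = mF.
\end{equation}
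We call a function $u$ \emph{caloric} if $(\partial_t - \Delta) u = 0$, and a \emph{supersolution} if $(\partial_t - \Delta) u \geq 0$.

\begin{lemm} \label{lemm:supersolution}
	For any $p \in \Sph^n$ and $s < 0$, the function $K(\langle F(x,t), p \rangle, t - s)$ is a supersolution for $t > s$.
\end{lemm}
\begin{proof}
	Let $w := \langle F, p \rangle$. The tangent planes of $\Sigma_t$ are orthogonal to $F$, so $|\nabla w|^2 \leq 1 - w^2$. By \eqref{eq:position} and \eqref{eq:K.pde},
	\[ (\partial_t - \Delta) \big[ K(w, t-s) \big] = \partial_\tau K + m w K' - |\nabla w|^2 K'' = (1 - w^2 - |\nabla w|^2) K'' \geq 0. \qedhere \]
\end{proof}

As a result, caloric functions obey the same $L^2$--$L^\infty$ estimate as they do on $\Sph^m$:

\begin{prop} \label{prop:mean.value}
	If $s < s + T \leq 0$ and $u$ is smooth and caloric on $M \times [s, s+T]$, then
	\[ \max_M u(\cdot, s+T)^2 \leq K(1, 2T) \int_M u(\cdot, s)^2 \, d\mu_s. \]
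\end{prop}
\begin{proof}
	Fix $x_0 \in M$ and let $p := F(x_0, s+T)$. Define
	\begin{gather*}
		k(x,t) := K(\langle F(x,t), p \rangle, t - s + T), \qquad f := \frac{u(\cdot, s)^2}{k(\cdot, s)} \geq 0, \\
		\psi(x,t) := \int_M K(\langle F(x,t), F(y,s) \rangle, t - s) \, f(y) \, d\mu_s(y).
	\end{gather*}
	By Lemma \ref{lemm:supersolution}, $k$ and $\psi$ are supersolutions on $M \times (s, s+T]$. By construction,
	\begin{equation} \label{eq:endpoint}
		k(x_0, s+T) = K(1, 2T), \qquad \psi(x_0, s+T) = \int_M u(\cdot, s)^2 \, d\mu_s.
	\end{equation}

	\begin{clai} \label{clai:initial}
		$\liminf_{t \downarrow s} \min_M (\psi(\cdot, t) - f) \geq 0$.
	\end{clai}
	\begin{proof}[Proof of claim]
		Fix $R > 0$, let $\tau := t - s$ be small, and consider the points $y = \exp_x(\sqrt{\tau} \xi)$, $|\xi| \leq R$, in the metric at time $s$. Uniformly in $x$ and $\xi$,
		\[ F(y,s) - F(x,t) = \sqrt{\tau} \, dF_{(x,s)}(\xi) + O(\tau), \]
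		so these two points of $\Sph^n$ are at distance $\sqrt{\tau} (|\xi| + o(1))$. Also, $d\mu_s(y) = \tau^{m/2} (1 + o(1)) \, d\xi$. By \eqref{eq:K.gaussian}, the contribution of these $y$ to $\psi(x,t)$ converges, uniformly in $x$, to
		\[ f(x) \int_{|\xi| \leq R} (4\pi)^{-m/2} e^{-|\xi|^2/4} \, d\xi. \]
		The contribution of the other $y$ is nonnegative. Now let $R \to \infty$.
	\end{proof}

	For any constant $c \in \RR$, the function $\psi - 2cu + c^2 k$ is a supersolution, so its minimum over $M$ is nondecreasing in $t$. At time $s$ we have $f - 2cu + c^2 k = (u - ck)^2/k \geq 0$. Hence, by Claim \ref{clai:initial},
	\[ \psi - 2cu + c^2 k \geq 0 \text{ on } M \times (s, s+T]. \]
	Choose $c$ to be the value of $u/k$ at $(x_0, s+T)$. Then $u^2 \leq k \psi$ at that point, and the result follows from \eqref{eq:endpoint}.
\end{proof}

The rest is linear algebra.

\begin{proof}[Proof of Theorem \ref{theo:codimension}]
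	Let $\cV$ be the space of functions on $M \times \RR_-$ of the form
	\begin{equation} \label{eq:affine}
		e^{-mt} \langle a, F \rangle + b, \qquad (a,b) \in \RR^{n+1} \times \RR.
	\end{equation}
	They are caloric by \eqref{eq:position}. Write $\dim \cV = N + 1$; clearly $N \geq 1$. The pairs $(a,b)$ for which \eqref{eq:affine} vanishes identically form a space of dimension $n + 1 - N$, on which $b$ is a linear function of $a$. This space is therefore $\{ (a, -\langle a, v \rangle) : a \in E^\perp \}$ for some $N$-dimensional subspace $E$ and some $v \in E^\perp$. Thus $\Sigma_t \subset E + e^{mt} v$ for all $t \leq 0$, and it remains to prove \eqref{eq:codimension}.

	Consider the bilinear forms $(u, u')_t := \int_M u u' \, d\mu_t$ on $\cV$. If $(u,u)_s = 0$, then $u$ vanishes on $M \times [s, 0]$ by Proposition \ref{prop:mean.value}. So the null spaces of these forms decrease as $t \to -\infty$, and their intersection is trivial. Since $\cV$ is finite dimensional, the forms are positive definite for all sufficiently negative $t$. We only consider such times from now on.

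	Fix a basis of $\cV$ that consists of $1$ and of $N$ functions $e^{-mt} \langle a_i, F \rangle$, and let $D(t)$ be its Gram determinant for $(\cdot, \cdot)_t$. Since $|F| = 1$ and the area is bounded, $0 < D(t) \leq C e^{-2mNt}$. Hence, for any fixed $T > 0$,
	\begin{equation} \label{eq:good.times}
		\limsup_{s \to -\infty} \frac{D(s+T)}{D(s)} \geq e^{-2mNT}.
	\end{equation}
	Indeed, suppose the ratio were at most some $q < e^{-2mNT}$ for all $s \leq s_0$. Then $D(s_0 - jT) \geq q^{-j} D(s_0)$, which violates the upper bound on $D$ as $j \to \infty$.

	Given $s$, let $u_0, \ldots, u_N$ be a basis of $\cV$ that is orthonormal for $(\cdot, \cdot)_s$, with $u_0$ constant. For each $x \in M$, Proposition \ref{prop:mean.value} applied to $\sum_i u_i(x, s+T) \, u_i$ gives $\sum_i u_i(x, s+T)^2 \leq K(1, 2T)$. Put $\beta_i := (u_i, u_i)_{s+T}$. Integrating over $M$ and using \eqref{eq:K.trace},
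	\begin{equation} \label{eq:upper}
		\beta_0 + \beta_1 + \ldots + \beta_N \leq \Area(\Sigma_{s+T}) \, K(1, 2T) \leq \Theta \, Z_m(2T).
	\end{equation}
	On the other hand, $\beta_0 = \Area(\Sigma_{s+T}) / \Area(\Sigma_s) \leq 1$. Hadamard's inequality and the arithmetic-geometric mean inequality therefore give
	\begin{equation} \label{eq:lower}
		\frac{D(s+T)}{D(s)} = \det \big[ (u_i, u_j)_{s+T} \big] \leq \beta_0 \beta_1 \cdots \beta_N \leq \Big( \frac{\beta_1 + \ldots + \beta_N}{N} \Big)^N.
	\end{equation}
	Together, \eqref{eq:upper} and \eqref{eq:lower} imply
	\[ \frac{\Area(\Sigma_{s+T})}{\Area(\Sigma_s)} + N \Big( \frac{D(s+T)}{D(s)} \Big)^{1/N} \leq \Theta \, Z_m(2T). \]
	The first term tends to $1$ as $s \to -\infty$. By \eqref{eq:good.times}, we obtain \eqref{eq:codimension} with $\tau = 2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:low.area}]
	Take $E$, $v$, $N$ from Theorem \ref{theo:codimension}. If $N \geq m+2$, then \eqref{eq:codimension} and \eqref{eq:delta} give $\Theta \geq 1 + \delta_m$, contrary to \eqref{eq:low.area}. So $N \leq m+1$. The set $\Sph^n \cap (E + e^{mt} v)$ contains the $m$-dimensional submanifold $\Sigma_t$. This forces $N = m+1$ and $e^{mt} |v| < 1$ for all $t \leq 0$, so that the set is a round $m$-sphere. Being nonempty, open, and closed in that sphere, $\Sigma_t$ is all of it.
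\end{proof}

\appendix

\section{Parabolic Schauder theory} \label{sec:schauder}

This appendix is used only in Sections \ref{sec:notation}--\ref{sec:uniqueness}. Let $\Omega_r := \Sigma \times [-r, 0]$, and let $\cL = P \cdot \nabla^2 + b \cdot \nabla + c$ be a linear operator on sections of $V$. Assume that $P$ satisfies the Legendre--Hadamard condition with constant $\kappa > 0$, and that the coefficients have $C^{0,\theta}_P(\Omega_2)$ norm at most $\Lambda$. We take two facts from the classical theory; see \cite[Chapter VII]{LSU}, \cite{Schlag}, \cite{Simon}.
\begin{enumerate}
	\item If $w \in C^{2,\theta}_P(\Omega_2)$, $h := \partial_t w - \cL w$, and $1 \leq r < R \leq 2$, then
		\[ \Vert w \Vert_{C^{2,\theta}_P(\Omega_r)} \leq C (R - r)^{-2} \Big( \Vert h \Vert_{C^{0,\theta}_P(\Omega_2)} + \sup_{\Omega_R} |w| \Big), \]
		where $C = C(\Sigma, g, V, \theta, \kappa, \Lambda)$.
	\item If $h \in C^{0,\theta}_P(\Sigma \times [s, 0])$, then the solution $w(t) = \int_s^t e^{(t-r)L} h(r) \, dr$ of $\partial_t w = Lw + h$, $w(s) = 0$, belongs to $C^{2,\theta}_P(\Sigma \times [s, 0])$.
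\end{enumerate}
The usual absorption argument turns (1) into
\begin{equation} \label{eq:schauder.L1}
	\Vert w \Vert_{C^{2,\theta}_P(\Omega_1)} \leq C \big( \Vert h \Vert_{C^{0,\theta}_P(\Omega_2)} + \Vert w \Vert_{L^1(\Omega_2)} \big).
\end{equation}
Indeed, let $\phi(r) := \Vert w \Vert_{C^{2,\theta}_P(\Omega_r)}$ and $d := \dim \Sigma$. Averaging $|w|$ over spacetime balls of small radius $\rho$ gives $\sup_{\Omega_R} |w| \leq C \rho \, \phi(R) + C \rho^{-d-1} \Vert w \Vert_{L^1(\Omega_2)}$. Take $\rho$ to be a small fixed multiple of $(R - r)^2$. With $p := 2d + 4$, (1) becomes
\[ \phi(r) \leq 2^{-p-1} \phi(R) + C (R - r)^{-p} \big( \Vert h \Vert_{C^{0,\theta}_P(\Omega_2)} + \Vert w \Vert_{L^1(\Omega_2)} \big). \]
Iterating along $r_i = 2 - 2^{-i}$, $i \geq 0$, and using $\phi(2) < \infty$, gives \eqref{eq:schauder.L1}.

\end{document}
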